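\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\epsilon}

\title{On Allocating Goods to Maximize Generalized Mean Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ agents with additive utilities, $n$ indivisible items and an exponent $p$, the $p$-mean welfare problem asks for an allocation that maximizes the weighted $p$-th power mean of the agents' utilities. Constant-factor approximations are known for every fixed $0\le p\le 1$. For negative $p$, the range between Nash welfare and max-min fairness, the known ratios are polynomial in $m$, and the configuration LP has integrality gap $\Omega(\sqrt m)$.

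We give a randomized constant-factor approximation for every fixed $p<0$ and arbitrary weights. It runs in time $N^{O(\log\log n)}$, where $N$ is the input length. The same algorithm achieves an $O(n^\eps)$-approximation in time $N^{O(\log(1/\eps))}$. We build on the method of Chakrabarty, Chuzhoy and Khanna for max-min allocation, which repeatedly rounds a layered flow LP defined by an assignment of private items. We show that for power means $O(\log\log n)$ layers suffice, and that neither the rounding nor the repetition has to lose more than a constant.
\end{abstract}

\section{Introduction}

We study the division of a set $I$ of $n$ indivisible items among $m$ agents. Agent $a$ has a weight $w_a>0$, where $\sum_a w_a=1$, and a utility $u_{a,j}\ge0$ for each item $j$. Its utility for a bundle $S$ is $u_a(S)=\sum_{j\in S}u_{a,j}$. An allocation gives disjoint bundles $X_a$ to the agents, and its \emph{$p$-mean welfare} is
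\[
\Big(\sum_a w_a\,u_a(X_a)^p\Big)^{1/p}.
\]
The goal is to find an allocation of maximum welfare.

The exponent sets the balance between efficiency and fairness. At $p=1$ the objective is the average utility, the limit $p\to0$ is the Nash welfare, and the limit $p\to-\infty$ is the minimum utility. Negative exponents, such as the harmonic mean $p=-1$, favor the worst-off agents more than the Nash welfare does, while still giving credit for the utility of everyone else.

The non-negative exponents are well understood. For $0<p\le1$ the functions $u_a(\cdot)^p$ are submodular, so a constant ratio follows from submodular welfare maximization~\cite{Von}. For the Nash welfare, Cole and Gkatzelis~\cite{CG} gave the first constant ratio. Barman, Krishnamurthy and Vaish~\cite{BKV} improved it to $e^{1/e}+\eps$, and Feng and Li~\cite{FL} obtained this ratio for arbitrary weights. At the other end, Chakrabarty, Chuzhoy and Khanna~\cite{CCK} gave an $\tilde O(n^\eps)$-approximation for max-min allocation in time $n^{O(1/\eps)}$, and hence a polylogarithmic ratio in quasi-polynomial time.

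Much less is known in between. Barman, Bhaskar, Krishna and Sundaram~\cite{BBKS} and Chaudhury, Garg and Mehta~\cite{CGM} gave $O(m)$-approximations, which hold even for subadditive utilities; see~\cite{AVY} for a recent summary. With equal weights one can also run a max-min algorithm, at an additional loss of $m^{1/|p|}$. To our knowledge, no subpolynomial ratio has been published for any fixed $p<0$, even in quasi-polynomial time. We obtain a constant ratio for all of these exponents.

\subsection{Overview of Results and Techniques}

Let $N$ be the length of the input. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Fix $p<0$. For every $2\le\alpha\le n$ there is a randomized algorithm that, with high probability, finds an $O(\alpha)$-approximation to the maximum $p$-mean welfare in time $N^{O(\log(2\log n/\log\alpha))}$. The hidden constants depend only on $p$.
\end{theorem}

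Taking $\alpha=2$ gives a constant ratio in time $N^{O(\log\log n)}$. Taking $\alpha=n^\eps$ with $\eps\le1/2$ gives ratio $O(n^\eps)$ in time $N^{O(\log(1/\eps))}$. The constant is large and we have not tried to optimize it. The theorem does not give a constant ratio in polynomial time, and it does not cover $p=-\infty$.

We now outline the proof. With $q=-p$, the problem is to minimize the total \emph{cost} $\sum_a w_a u_a(X_a)^{-q}$. The framework is that of~\cite{CCK}. Every agent starts with one \emph{private item}. An agent that receives a bundle of small items can give up its private item, but its bundle displaces other agents, who may in turn need bundles. This leads to a layered flow problem, and to an LP whose variables are tuples of agents, with capacity constraints conditioned on every prefix of a tuple. One rounding of the LP makes only partial progress. Its output is used to define new private items, and the process is repeated. In~\cite{CCK} each of these steps loses a polylogarithmic factor. We need three ideas to avoid this.

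The first concerns the layers. If an agent takes only a $\rho$-fraction of its bundle, its cost grows by the factor $\rho^{-q}$, but the total cost of every later layer shrinks by the factor $\rho$. The savings accumulate, so each layer can afford a smaller fraction than the one before, and the cost of layer $\ell$ decays doubly exponentially in $\ell$. Thus $O(\log\log n)$ layers suffice, and in layer $\ell$ we can afford to lose any factor of the form $2^{\operatorname{poly}(\ell)}$.

The second concerns congestion. In the first layers we cannot afford the factor $\log n$ that randomized rounding loses on long paths. Instead we let a sampled path leave its own course as early as possible, and continue along the \emph{expected} flow. The part that it keeps is then rarely hit by later samples. This is a fractional and probabilistic relative of the rerouting lemma of~\cite{CCK}, which comes from the spider decomposition of Chuzhoy and Khanna~\cite{CK}.

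The third concerns the repetition. One rounding removes a constant fraction of the excess cost, so logarithmically many are needed, and their losses must not add up. We replace the bundles of the current allocation by artificial private items, solve the new instance, and then restore a random small part of each bundle that is still needed. The old allocation then contributes only a small fraction of its cost to the new one.

\subsection{Related Work}

Better ratios were known in special cases. Barman and Sundaram~\cite{BSu} gave a constant ratio for identical subadditive utilities, using demand queries. Garg, Husi\'c, Murhekar and V\'egh~\cite{GHMV} gave approximation schemes for identical additive utilities and for a constant number of agents.

For max-min allocation, Bansal and Sviridenko~\cite{BS} showed that the configuration LP has a polynomial gap. Their example also applies to every $p<0$ (Appendix~\ref{app:gap}). Bamas, Morell and Rohwedder~\cite{BMR} extended the bounds of~\cite{CCK} to submodular utilities, and Chen, Feng, Hu, Li and Zhang~\cite{CFHLZ} gave a polynomial-time $O(\sqrt m)$-approximation for subadditive utilities with demand queries. Bamas and Rohwedder~\cite{BR} obtained a $\operatorname{poly}(\log\log n)$ ratio in quasi-polynomial time for the max-min degree arborescence problem. Subsampling children to thin out deep layers, and pruning from the bottom up, both appear in their work. Their problem does not have the long alternating paths that we must handle.

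\section{Preliminaries}

Fix $q=-p>0$. The \emph{cost} of agent $a$ at utility $v$ is $c_a(v)=w_av^{-q}$, with $c_a(0)=\infty$. Let $\opt$ be the least total cost of an allocation. An allocation of cost $\gamma\cdot\opt$ is a $\gamma^{1/q}$-approximation to the welfare. As usual, we treat arithmetic on costs and the sampling of Poisson variables as exact; polynomial precision is enough. All constants may depend on $q$.

\subsection{Guessing the Optimal Cost}

A \emph{matching} gives every agent exactly one item. If no matching has finite cost, then every allocation has welfare zero. Otherwise the cheapest matching costs at most $n^q\opt$, since each agent can keep the best item of its optimal bundle. By trying $O(\log n)$ values, we may therefore assume that we know $B$ with $\opt\le B\le2\opt$. Set
\[
R=\max\Big\{1,\ \frac{q\log\alpha}{2q+1}\Big\},\qquad Z=K_0\,2^{(2q+1)R}B,
\]
where the constant $K_0$ is fixed in Lemma~\ref{lem:feasible}. Then $Z=O(\alpha^q\opt)$, and our goal is an allocation of cost $O(Z)$.

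\subsection{Heavy and Light Agents}

Our procedures will be run on instances with additional \emph{auxiliary} items. The items of $I$ are called \emph{real}, and $\opt$ always refers to the real items alone.

In a \emph{labelled allocation} $X$, every agent is either \emph{heavy} and holds exactly one item, or \emph{light} and holds a bundle of real items. We write $H(X)$ and $L(X)$ for the total costs of the heavy and of the light agents. We will build such allocations fractionally and then apply the rounding of~\cite{ST,BD}.

\begin{lemma}\label{lem:round}
Suppose that every item is fractionally assigned to an extent of at most $1$. Suppose that each heavy agent receives a total amount of exactly $1$, and that each light agent $a$ receives fractional utility at least $2v_a$ from items of utility at most $v_a$. Then we can efficiently find an allocation in which each light agent $a$ has utility at least $v_a$, and the heavy agents receive one item each, at a total cost no larger than their fractional cost.
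\end{lemma}

\begin{proof}
Sort the items of a light agent by decreasing utility, and cut the amounts it receives into consecutive \emph{slots} of size $1$. Discard an incomplete last slot. The \emph{value} of a slot is the least utility of an item in it. The amounts in each later slot, including the discarded one, contribute at most the value of the preceding slot. So the slot values add up to at least the fractional utility minus the largest utility of an item, and hence to at least $v_a$. The fractional assignment matches all slots and all heavy agents to items. Take an integral matching in its support that is cheapest for the heavy agents.
\end{proof}

\subsection{Private Items and Flows}\label{sec:flows}

Let $P$ be a cheapest matching, possibly using auxiliary items, and let $H$ be its cost. We call $P(a)$ the \emph{private item} of $a$. Items outside the matching are \emph{free}. The \emph{move graph} has the items as its vertices. Whenever $u_{a,j}>0$, it has an arc from $P(a)$ to $j$ of length $c_a(u_{a,j})$. A path in this graph describes a chain of displaced agents. The chain can stop at a free item, or at the private item of an agent that becomes light.

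A \emph{route} is a simple path in the move graph, possibly a single item, together with a label on its last item called its \emph{exit}. There are finitely many routes. A \emph{flow} consists of \emph{pieces}, each specified by a slot, a route and an amount. We use three kinds of linear functions of a flow, which we call \emph{usage functions}:
\begin{itemize}
\item the amount $\load_j$ whose routes contain item $j$;
\item the length $\len$, which is the sum over pieces of amount times route length;
\item the amount that uses a given exit.
\end{itemize}

The next lemma merges independent flows without a logarithmic loss. It is used only in the analysis, and is proved in Appendix~\ref{app:reroute}.

\begin{lemma}[Rerouting]\label{lem:reroute}
Suppose that flows, called packets, arrive as a Poisson process on $[0,1]$ with independent and identically distributed contents. Suppose that each packet has load at most $\kappa$ on every item. Let $\mu(Q)<\infty$ be the expected total amount on route $Q$, and let $T\ge1$ be an integer. Then we can split the pieces, discard some, and reroute the others without changing their slots or first items, so that the resulting flow $F$ satisfies the following.
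\begin{enumerate}
\item[(i)] The expected discarded amount is at most $2^{-T}\sum_Q\mu(Q)$.
\item[(ii)] $\load_j(F)\le T\kappa+2T\load_j(\mu)$ for every item $j$.
\item[(iii)] $\psi(F)\le\psi(\text{all packets})+2T\psi(\mu)$ for every usage function $\psi$.
\end{enumerate}
\end{lemma}

We also need to replace fractional exits by randomly sampled ones. The argument is the Poisson clock argument of~\cite{CCPV}.

\begin{lemma}\label{lem:exits}
Consider a network with a source, a sink, integer or infinite capacities, and a profit per unit of flow on each arc, in which the profit of a flow is bounded from above. Some arcs entering the sink are designated, and $f(s)$ denotes the maximum profit when designated arc $j$ has capacity $s_j$. Let $F$ be a flow of profit $f_0$ that obeys all other capacities and sends $y_j$ units on designated arc $j$. If the $s_j$ are independent Poisson variables with means at least $Ty_j$, then $\E f(s)\ge f_0-e^{-T}\max\{f_0,0\}$.
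\end{lemma}

\begin{proof}
Fix an integer vector $s$ and an optimal integral flow $F_s$. Add an arc from the sink to the source, and decompose $F-F_s$ into simple cycles of the residual network that follow the signs of $F-F_s$. Each cycle uses at most one designated arc in the forward direction. If it uses none, one unit can be pushed around it, so its profit is at most $0$. If it uses arc $j$, one unit can be pushed after raising $s_j$ by one, so its profit is at most $f(s+e_j)-f(s)$. The cycles of the latter kind carry at most $y_j$ units. Hence
\[
f_0-f(s)\le\sum_j y_j\big(f(s+e_j)-f(s)\big).
\]
Let $s(t)$ grow as a Poisson process for $t\in[0,1]$, and put $\phi(t)=\E f(s(t))$. Since $f$ is monotone, $\phi'(t)\ge T(f_0-\phi(t))$. Together with $\phi(0)\ge0$, this gives the claim.
\end{proof}

Finally, for a set $S$ of agents, let $g(S)$ be $H$ minus the least cost of matching the agents outside $S$. This function is monotone and $g(\emptyset)=0$. It is also submodular. Indeed, adding $a$ to $S$ amounts to adding an item that only $a$ can use, at cost zero, and the value of an optimal assignment is submodular in the set of available items~\cite{Sha}.

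\section{Partial Progress via a Multi-Layered LP}\label{sec:lp}

A \emph{$(\beta,K)$-reducer} is a randomized procedure with the following guarantee. Given an instance, possibly with auxiliary items, whose cheapest matching has cost $H$, it returns a labelled allocation $Y$ with
\[
\E H(Y)\le\beta H+KZ,\qquad \E L(Y)\le KZ .
\]
This section proves the following theorem.

\begin{theorem}\label{thm:reducer}
There is a $(24/25,\,2)$-reducer.
\end{theorem}

We first fix the parameters of the layers. Let $D_{-1}=D_0=1$, and for $\ell\ge0$ let
\begin{gather*}
T_\ell=6\ell+13+\lceil\log D_\ell\rceil,\qquad A_\ell=4T_\ell+2,\qquad D_{\ell+1}=T_\ell A_\ell^{\ell+1}D_\ell,\\
\Gamma_\ell=2A_\ell^{\ell+1}D_\ell,\qquad \sigma_\ell=2^{-\ell-2}/\Gamma_\ell,\qquad
\Lambda_\ell=2^{6\ell+11}\Gamma_\ell^2+2^\ell D_\ell(8/\sigma_\ell)^q .
\end{gather*}
Here $D_\ell$ is the factor by which layer $\ell$ is oversampled, $\Gamma_\ell$ is its congestion, and $\sigma_\ell$ is the factor by which its flow is finally scaled. We have $\log D_{\ell+1}\le\log D_\ell+(\ell+2)\log(4T_\ell+2)$. By induction, $D_\ell$, $\Gamma_\ell$, $1/\sigma_\ell$ and $\Lambda_\ell$ are all $2^{O((\ell+1)^3)}$. Next, let
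\[
b=1+\frac1{2q+1},\qquad \rho_\ell=2^{-Rb^\ell}\le\frac12 .
\]
The number $h$ of layers is the least $\ell\ge1$ with $\rho_\ell\le1/n$. Thus $h=O(\log(2\log n/\log\alpha))$.

\subsection{The LP}

An \emph{option} is a pair $(a,V)$, where the target $V$ is a power of two between the least positive utility of $a$ for a real item and $u_a(I)$. For $0\le\ell<h$, a \emph{tuple of layer $\ell$} is a sequence of $\ell+1$ options. Its agent and target are those of its last option. The empty tuple has layer $-1$. Each tuple $\lambda$ has a variable $y(\lambda)$, and $y(\emptyset)=1$. All variables are non-negative.

\paragraph{Part 1: Improving the matching.}
The agents of layer $0$ leave the matching, and the others are matched fractionally by variables $x_{a,j}$, defined when $u_{a,j}>0$:
\begin{equation}\label{eq:match}
\sum_jx_{a,j}+\sum_Vy((a,V))=1\quad\forall a,\qquad\qquad\sum_ax_{a,j}\le1\quad\forall j .
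\end{equation}
The objective is to maximize the \emph{gain} $H-\sum_{a,j}c_a(u_{a,j})x_{a,j}$.

\paragraph{Part 2: Bundles and routing.}
Let $\lambda$ be a tuple of layer $\ell\ge0$ with agent $a$ and target $V$. It takes an amount $z_\lambda(j)$ of each real item $j$ with $0<u_{a,j}\le\sigma_\ell V/8$, subject to
\begin{equation}\label{eq:value}
\sum_ju_{a,j}z_\lambda(j)=V\,y(\lambda).
\end{equation}
It also has arc variables $f_\lambda$ on the move graph, which obey flow conservation. The amount $z_\lambda(j)$ enters at item $j$, and any amount may leave at a free item. The amount that leaves at a private item $P(a')$ is $\sum_{V'}y(\lambda\circ(a',V'))$, where $\circ$ denotes appending an option. This amount is zero if $\ell=h-1$. Let $\load_j(\lambda)$ be $z_\lambda(j)$ plus the flow on the arcs entering $j$.

\paragraph{Part 3: Capacities and costs.}
As in~\cite{CCK}, capacities hold conditionally on every prefix. For each tuple $\lambda$ of layer $i\ge-1$, each layer $\ell\ge\max\{i,0\}$ and each item $j$,
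\begin{equation}\label{eq:cap}
\sum_{\lambda'\text{ of layer }\ell\text{ with prefix }\lambda}\load_j(\lambda')\le y(\lambda).
\end{equation}
Let $C_\ell$ be the sum of $y(\lambda)c_a(V)+\len(f_\lambda)$ over the tuples $\lambda$ of layer $\ell$, where $(a,V)$ is the last option of $\lambda$. The last constraint is
\begin{equation}\label{eq:budget}
\sum_\ell\Lambda_\ell C_\ell\le Z .
\end{equation}
The LP has size $N^{O(h)}$.

\subsection{Structured Near-Optimal Solutions}

\begin{lemma}\label{lem:feasible}
If $K_0$ is large enough, then the LP has a solution with gain at least $H-Z$.
\end{lemma}

\begin{proof}
Let $O$ be an optimal allocation in which no agent holds an item of utility zero, and let $V_a=u_a(O_a)$. Put $\theta_\ell=\sigma_\ell\rho_\ell/32$, a decreasing sequence. An item of $O_a$ is \emph{$\ell$-big} if its utility for $a$ is at least $\theta_\ell V_a$. An agent is \emph{spread} if it has no $0$-big item. A spread agent is \emph{$\ell$-light} if its items that are not $\ell$-big carry more than half of $V_a$.

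Every spread agent is $0$-light, and none is $h$-light. A spread agent that is not $\ell$-light has at least two $\ell$-big items. The target of an $\ell$-light agent in layer $\ell$ is the largest power of two $V\le\rho_\ell V_a/2$. Its items that are not $\ell$-big have utility at most $\sigma_\ell V/8$.

Set $y((a,V))=1$ for each spread agent $a$ and its layer-$0$ target $V$. Match every other agent to the best item of its bundle. The gain is at least $H-\theta_0^{-q}\opt$.

Now let $\lambda$ be a tuple of layer $\ell$ with $y(\lambda)>0$, whose agent is $\ell$-light. It takes the same amount of each item of its optimal bundle that is not $\ell$-big, so that~\eqref{eq:value} holds. This amount is at most $\rho_\ell y(\lambda)$. Flow that reaches a free item leaves there. Flow that reaches $P(a')$ is treated as follows.
\begin{itemize}
\item If $a'$ is not spread, it moves on to the best item of $O_{a'}$.
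\item If $a'$ is spread but not $(\ell+1)$-light, it is split evenly among the $(\ell+1)$-big items of $O_{a'}$.
\item If $a'$ is $(\ell+1)$-light, it leaves. The amount that leaves defines $y(\lambda\circ(a',V'))$, where $V'$ is the target of $a'$ in layer $\ell+1$.
\end{itemize}

To bound the loads, start this process in layer $i$ with at most one unit at each $i$-light agent, and fix a layer $\ell\ge i$ and an item $j$. Flow can enter $j$ only from the owner $a_1$ of $j$ in $O$. Unless it starts at $a_1$, it comes from $P(a_1)$, which can be entered only from its owner $a_2$ in $O$, and so on. Thus all flow reaching $j$ follows one backward sequence $a_1,a_2,\ldots$, which may be periodic.

Consider the flow that starts at the $s$-th spread entry of this sequence and reaches $j$ in layer $\ell$. Exactly $\ell-i+1$ of the $s$ spread entries start a layer, and they multiply the flow by at most $\rho_i,\ldots,\rho_\ell$. Every other spread entry multiplies it by at most $1/2$. Summing over $s$, the load on $j$ is at most
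\[
2\rho_i\cdots\rho_\ell\le1 .
\]
So the process defines finite flows, and~\eqref{eq:cap} holds for every tuple, including the empty one.

Let $Q_\ell=\rho_0\cdots\rho_{\ell-1}$, with $Q_0=1$. By the same bound, agent $a$ is the agent of layer-$\ell$ tuples to a total extent of at most $2Q_\ell$, and it moves at most $2Q_\ell$ units in layer $\ell$. In both cases the cost per unit is at most $\theta_{\ell+1}^{-q}c_a(V_a)$. Hence $C_\ell\le4Q_\ell\theta_{\ell+1}^{-q}\opt$. Since $\log(1/Q_\ell)=(2q+1)R(b^\ell-1)$ and $b\le2$,
\[
Q_\ell\,\rho_{\ell+1}^{-q}\le2^{(2q+1)R-Rb^\ell}\le2^{(2q+1)R}\,2^{-b^\ell}.
\]
The series $\sum_\ell4\Lambda_\ell(32/\sigma_{\ell+1})^q2^{-b^\ell}$ converges, because its other factors are $2^{O((\ell+1)^3)}$. Let $K_0$ be at least its sum and at least $(32/\sigma_0)^q$. Then~\eqref{eq:budget} holds and $\theta_0^{-q}\opt\le Z$.
\end{proof}

\subsection{The Rounding Algorithm}

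We solve the LP and round its solution in four steps.

\paragraph{Step 1: Types.}
We refine the tuples into a tree of \emph{types}. A type $\nu$ of layer $\ell\ge0$ has a tuple of layer $\ell$, a \emph{weight} $\omega(\nu)$ and a \emph{rate}. The root $\emptyset$ of the tree has layer $-1$.

Decompose the difference between the fractional matching~\eqref{eq:match} and $P$ into alternating paths and cycles that follow its signs. Each of them makes at most one agent leave the matching. Those that make no agent leave have no positive gain, because $P$ is cheapest. Keep only the paths of positive gain. Each of these, together with an option $(a,V)$ through which its agent leaves, is a type of layer $0$. Its rate is the amount on the path, and its weight is the gain per unit. Let $G$ be the sum of rate times weight over these types. By Lemma~\ref{lem:feasible}, $G\ge H-Z$.

Now let $\nu$ be a type of layer $\ell\ge0$ with tuple $\lambda$ and target $V$. Cut the amounts $z_\lambda(j)/y(\lambda)$ into slots as in Lemma~\ref{lem:round}. The total value $W$ of the slots is at least $V/2$. A slot of value $v$ gets the weight $\omega(\nu)v/W$, rounded up to a power of two. So the slot weights add up to at most $2\omega(\nu)$.

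Decompose $f_\lambda/y(\lambda)$ into paths, discarding cycles and the flow of an incomplete slot. This gives the \emph{flow of $\nu$}, which sends one unit from each slot. We split its pieces so that each either ends at a free item or leaves through a single tuple $\lambda\circ(a',V')$. Each piece of the second kind defines a child of $\nu$ with this tuple. The rate of the child is the amount of the piece, and its weight is the weight of the slot. The child is the exit of the piece's route. Routes that end at free items have a common exit.

If $\nu'$ is $\nu$ or a descendant of $\nu$, let $\pi(\nu'|\nu)$ be the product of the rates on the tree path after $\nu$, and write $\pi(\nu')=\pi(\nu'|\emptyset)$. The descendants of $\nu$ with a given tuple $\lambda'$ have total $\pi(\cdot|\nu)$ at most $y(\lambda')/y(\lambda)$, by induction on the layer. The following facts result, where all sums are over types $\nu'$ of layer $\ell$.
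\begin{enumerate}
\item[(F1)] For every type $\nu$ of layer at most $\ell$, the flows of the types $\nu'$ below or equal to $\nu$, multiplied by $\pi(\nu'|\nu)$, put a total load of at most $1$ on each item.
\item[(F2)] $\sum_{\nu'}\pi(\nu')\big(c_a(V)+\len(\text{flow of }\nu')\big)\le C_\ell$, where $(a,V)$ is the last option of $\nu'$.
\item[(F3)] $\sum_{\nu'}\pi(\nu')\cdot(\text{total weight of the slots of }\nu')\le2^{\ell+1}G$.
\end{enumerate}

\paragraph{Step 2: Sampling.}
For $\nu$ in layer $i$ and $\nu'$ in layer $\ell$, put $\hat\pi(\nu'|\nu)=\pi(\nu'|\nu)D_\ell/D_i$. Start with one \emph{copy} of the root. Each copy of a type $\nu$ independently creates, for \emph{every} proper descendant $\nu'$ of $\nu$, a Poisson number of copies of $\nu'$ with mean $\hat\pi(\nu'|\nu)$. Each copy has its own slots. A chain of creations may skip any subset of the layers, so
\begin{equation}\label{eq:copies}
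\E[\text{number of copies of }\nu]=2^\ell D_\ell\,\pi(\nu)\qquad\text{for }\nu\text{ in layer }\ell\ge0 .
\end{equation}

\paragraph{Step 3: Pruning.}
For $\ell=h-1,\ldots,0$ we decide which copies of layer $\ell$ are \emph{alive}. The \emph{network of layer $\ell$} is built on the move graph, with capacity $\Gamma_\ell$ on each item. Each slot of a layer-$\ell$ copy may send one unit to the items in that slot. Any amount may leave at a free item. At $P(a)$, the amount that may leave is the number of alive copies of layer $\ell+1$ whose agent is $a$.

The \emph{loss} of an integral flow is its length plus the total weight of the slots that it does not serve. We compute an integral flow $F_\ell$ of minimum loss, which is a minimum-cost flow problem. A copy is alive if its served slots carry at least half of its total slot value. Otherwise it is \emph{dead}.

\paragraph{Step 4: The final allocation.}
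The agents of the alive copies are light, and all others are heavy. Let $P'$ be a cheapest matching of the agents that have no alive copy in layer $0$. Give each heavy agent $a$ half of $P'(a)$ and half of $P(a)$.

Next apply the flows $\sigma_\ell F_\ell$ to the second half. A heavy agent $a$ exchanges part of $P(a)$ for part of $j$ according to the flow on the arc from $P(a)$ to $j$. A light agent chooses one of its alive copies, and takes the amounts sent from the slots of this copy.

The scaled flows put a total load of at most $\sum_\ell\sigma_\ell\Gamma_\ell\le1/2$ on each item, and they leave only at free items and at private items of light agents. So the exchanges are possible, and every item is assigned to an extent of at most $1$. A light agent whose chosen copy has layer $\ell$ and target $V$ receives fractional utility at least $\sigma_\ell V/4$, from items of utility at most $\sigma_\ell V/8$. Lemma~\ref{lem:round} now gives the output $Y$.

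\subsection{Analysis of the Rounding}

Let $U_\ell$ be the expected loss of $F_\ell$. Let $\Delta_\ell$ be the expected total weight of the dead copies of layer $\ell$, with $\Delta_h=0$. The unserved slots of a dead copy carry at least half of its weight, so $\Delta_\ell\le2U_\ell$.

\begin{lemma}\label{lem:layer}
$U_\ell\le8^{-\ell}G/512+2^{4\ell+11}\Gamma_\ell^2C_\ell+2\Delta_{\ell+1}$.
\end{lemma}

\begin{proof}
Write $T,A,D,\Gamma$ for $T_\ell,A_\ell,D_\ell,\Gamma_\ell$. Let $\tau$ range over the weights of the slots of layer-$\ell$ types. A \emph{$\tau$-slot} is a slot of weight at least $\tau$, and $n_\tau$ is the number of $\tau$-slots of layer-$\ell$ copies. The \emph{$\tau$-loss} of a flow from $\tau$-slots is its length plus $\tau(n_\tau-\text{its total amount})$. We first bound the $\tau$-loss for a fixed $\tau$, and then combine the thresholds.

\medskip\noindent\emph{A fractional flow.}
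For a type $\nu'$ of layer $\ell$, let $\phi_{\nu'}$ consist of the pieces of its flow that start at $\tau$-slots and have route length at most $\tau$. For a type $\nu$ of layer $i\le\ell$, let $\Phi_\nu=\sum_{\nu'}\hat\pi(\nu'|\nu)\phi_{\nu'}$, summed over the layer-$\ell$ types below or equal to $\nu$. By (F1), $\Phi_\nu$ has load at most $D$ on each item.

We define a flow $F_o$ for each copy $o$ of layer at most $\ell$. If $o$ is a layer-$\ell$ copy of $\nu'$, then $F_o=\phi_{\nu'}$. Otherwise, consider the copies $o'$ of layer at most $\ell$ that $o$ creates, and give them independent uniform arrival times. Their flows $F_{o'}$ form a Poisson process of packets. Let $\mu_o$ be its mean, and let $F_o$ be the result of Lemma~\ref{lem:reroute}.

We claim that a copy $o$ of a type $\nu$ in layer $i$ satisfies, for every usage function $\psi$ and every item $j$,
\begin{equation}\label{eq:ind}
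\E\,\psi(F_o)\le A^{\ell-i}\psi(\Phi_\nu),\qquad \load_j(F_o)\le2A^{\ell-i}D .
\end{equation}
This is clear for $i=\ell$. For $i<\ell$, induction and the multiplicativity of $\hat\pi$ give
\begin{equation}\label{eq:mu}
\psi(\mu_o)\le\sum_{i'=i+1}^{\ell}A^{\ell-i'}\psi(\Phi_\nu)\le2A^{\ell-i-1}\psi(\Phi_\nu).
\end{equation}
Since $A=2(1+2T)$, the first bound follows from part (iii) of Lemma~\ref{lem:reroute}. By part (ii), the load is at most $2TA^{\ell-i-1}D+4TA^{\ell-i-1}D\le2A^{\ell-i}D$. This proves the claim.

Let $F$ be the flow of the root copy. Its load is at most $\Gamma$, and it depends only on the copies of layers at most $\ell$ and their arrival times. Each unit passes through at most $\ell+1$ applications of Lemma~\ref{lem:reroute}, so the expected amount discarded by them is at most $(\ell+1)2^{-T}\E n_\tau$. The pieces omitted from the $\phi_{\nu'}$ for being too long cost $\tau$ per unit. By~\eqref{eq:copies} and~\eqref{eq:ind}, the expected $\tau$-loss of $F$ is therefore at most
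\begin{equation}\label{eq:tauloss}
(\ell+1)2^{-T}\tau\,\E n_\tau+A^{\ell+1}D\sum_{\nu'}\pi(\nu')\sum_{e}\operatorname{amount}(e)\min\{\tau,\operatorname{length}(e)\}.
\end{equation}
Here $e$ ranges over the pieces of the flow of $\nu'$ that start at $\tau$-slots, and $\operatorname{length}(e)$ is the length of the route of $e$.

\medskip\noindent\emph{Sampling the exits.}
Let $\xi$ be a type of layer $\ell+1$. It can be an exit of $F$ only if $\omega(\xi)\ge\tau$. The amount of $\Phi_\nu$ with exit $\xi$ is at most $\hat\pi(\xi|\nu)D_\ell/D_{\ell+1}$, where we read $\hat\pi(\xi|\nu)=0$ if $\xi$ is not below $\nu$. Apply part (iii) of Lemma~\ref{lem:reroute} at every copy, together with~\eqref{eq:mu}. This shows that the amount of $F$ with exit $\xi$ is at most
\[
\sum_oA^{\ell+1}\frac{D_\ell}{D_{\ell+1}}\,\hat\pi(\xi|\text{type of }o)=\frac1T\sum_o\hat\pi(\xi|\text{type of }o),
\]
where $o$ ranges over the copies of layers at most $\ell$. Given these copies, the numbers of copies of the types $\xi$ are independent Poisson variables, and the last sum is the mean for $\xi$.

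We can therefore apply Lemma~\ref{lem:exits}, with profit $\tau$ for serving a $\tau$-slot and profit minus the length on each move. The amount that may leave at $P(a)$ is the number of layer-$(\ell+1)$ copies, alive or dead, that have agent $a$ and weight at least $\tau$. We obtain an integral flow whose expected $\tau$-loss exceeds~\eqref{eq:tauloss} by at most $e^{-T}\tau\,\E n_\tau$. For each dead copy among these, remove at most one path. The result $F^\tau$ is feasible in the network of layer $\ell$. Its $\tau$-loss has grown by at most $\tau$ for each dead copy of weight at least $\tau$.

\medskip\noindent\emph{Combining the thresholds.}
Give each arc and item the capacity $\max_\tau F^\tau$, and do the same for the amounts entering at slots and leaving at items. These capacities are within those of the network of layer $\ell$. Go through the values $\tau$ in decreasing order, and each time augment to a maximum flow from the $\tau$-slots. A served slot stays served under augmentation. So for every $\tau$, the final flow serves at least as many $\tau$-slots as $F^\tau$ does. Its length is at most $\sum_\tau\len(F^\tau)$. Hence its loss is at most the sum of the $\tau$-losses of the flows $F^\tau$.

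It remains to sum over $\tau$. The powers of two up to $\omega$ add up to at most $2\omega$. So the dead copies contribute at most $2\Delta_{\ell+1}$. By~\eqref{eq:copies} and (F3), the terms with $\E n_\tau$ contribute at most
\[
(\ell+2)2^{-T}\cdot2\cdot2^\ell D\cdot2^{\ell+1}G\le8^{-\ell}G/1024 .
\]
For a piece with slot weight $\omega$ and route length $d$, we have $\sum_{\tau\le\omega}\min\{\tau,d\}\le\sum_{\tau\le\omega}\sqrt{\tau d}\le4\sqrt{\omega d}$. By Cauchy--Schwarz, (F2) and (F3), the remaining terms contribute at most
\[
2\Gamma\sqrt{2^{\ell+1}G\,C_\ell}\le8^{-\ell}G/1024+2^{4\ell+11}\Gamma^2C_\ell .\qedhere
\]
\end{proof}

Next we show that the copies of layer $0$ retain a constant fraction of the gain, no matter which of them die. We apply $g$ to a set of copies by applying it to their agents, and we write $g(o|W)=g(W\cup\{o\})-g(W)$.

\begin{lemma}\label{lem:roots}
There is a random set $S$ of copies of layer $0$ such that $\E\,\omega(S)\ge0.4\,G$, and $g(U)\ge\omega(U)/4$ for every $U\subseteq S$.
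\end{lemma}

\begin{proof}
Let the copies arrive as a Poisson process on $[0,1]$, and start with $S=\emptyset$. At any time, let $W\subseteq S$ minimize $g(W)-\omega(W)$. Then $g(W)\le\omega(S)$, and $g(W\cup U)-g(W)\ge\omega(U\setminus W)$ for all $U\subseteq S$. Accept an arriving copy $o$ into $S$ if $g(o|W)\ge\omega(o)/2$. In that case, for every subset $U$ of the previous set $S$, submodularity gives
\begin{align*}
g(U\cup\{o\})-g(U\cap W)&\ge g(W\cup U\cup\{o\})-g(W)\\
&\ge\max\{\omega(U\setminus W),\,\omega(o)/2\}\ge\frac{\omega(U\setminus W)+\omega(o)}3 .
\end{align*}
So the required property of $S$ is preserved.

Let $G'$ be the sum of $\pi(\nu)\omega(\nu)$ over the types that would be rejected at the current time. Applying only their alternating paths to $P$ gives a fractional matching of gain $G'$. It is a convex combination of integral matchings, in which an agent is left out with probability equal to the total rate of its rejected types. By monotonicity and submodularity,
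\[
G'\le g(W)+\sum_{\nu\text{ rejected}}\pi(\nu)\,g(\nu|W)\le\omega(S)+G'/2 .
\]
Thus $\omega(S)$ grows at an expected rate of at least $G-2\omega(S)$. At time $1$ we get $\E\,\omega(S)\ge(1-e^{-2})G/2\ge0.4\,G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reducer}]
By~\eqref{eq:copies}, (F2) and~\eqref{eq:budget},
\[
\E L(Y)\le\sum_\ell2^\ell D_\ell(8/\sigma_\ell)^qC_\ell\le Z .
\]
For the heavy agents, let
\[
J=\sum_\ell4^\ell\Big(8^{-\ell}G/512+2^{4\ell+11}\Gamma_\ell^2C_\ell\Big)\le G/256+Z .
\]
Lemma~\ref{lem:layer} and the bound $\Delta_{\ell+1}\le2U_{\ell+1}$ give $U_0\le J$ and $\sum_\ell U_\ell\le4J/3$. Apply Lemma~\ref{lem:roots} to the set $U$ of alive copies in $S$. The expected cost of $P'$ is then at most $H-(0.4G-\Delta_0)/4\le H-G/10+J/2$. Since $\sigma_\ell\le1/4$, the exchanges in Step~4 add at most $\sum_\ell\sigma_\ell U_\ell\le J/3$ in expectation. Therefore
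\[
\E H(Y)\le H-\frac G{20}+J\le H-\frac G{25}+Z\le\frac{24}{25}H+2Z .\qedhere
\]
\end{proof}

\section{The Approximation Algorithm}\label{sec:final}

A reducer starts from a matching but returns an allocation with bundles. To apply it again, we have to turn these bundles into private items.

Call a labelled allocation \emph{tidy} if no light agent has an item worth more than a quarter of its bundle. To make an allocation tidy, let each offending agent keep only its best item and become heavy. This multiplies the cost of that agent by at most $4^q$. So $L(X)$ does not increase, and $H(X)$ increases by at most $4^qL(X)$.

\subsection{The Algorithm}

One iteration of the algorithm is described by the next lemma.

\begin{lemma}\label{lem:iterate}
Let $0<\rho\le1/4$ and $\kappa=(4/\rho)^q$. Given a tidy allocation $X$ of finite cost, one call to a $(\beta,K)$-reducer yields a labelled allocation $X'$ of the same instance such that, with $K'=(1+2\cdot4^q)K$,
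\begin{align}
\E H(X')&\le(\beta+\rho)H(X)+\beta\kappa L(X)+K'Z,\label{eq:H}\\
\E L(X')&\le(\kappa+4^q)L(X)+K'Z,\label{eq:L}\\
\E[H(X')+L(X')]&\le(\beta\kappa+2\rho\,4^q)\big(H(X)+L(X)\big)+K'Z.\label{eq:total}
\end{align}
\end{lemma}

\begin{proof}
\emph{New private items.}
Consider a light agent $a$ of $X$, and let $V_a=u_a(X_a)$. If all items of $X_a$ have utility at most $\rho V_a/4$, create an auxiliary \emph{placeholder} item that has utility $\rho V_a/4$ for $a$ and zero for the others. Otherwise $X_a$ already contains an item of larger utility. So the new instance has a matching of cost at most $H(X)+\kappa L(X)$. Run the reducer on it and make the output tidy. The result $Y$ satisfies
\[
\E H(Y)\le\beta\big(H(X)+\kappa L(X)\big)+(1+4^q)KZ,\qquad\E L(Y)\le KZ .
\]
Let $\mathcal D$ be the set of agents that hold their placeholders in $Y$, and let $d$ be their total cost. Then $d\le\kappa L(X)$.

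\medskip\noindent\emph{Removing the placeholders.}
For $a\in\mathcal D$, greedily form disjoint groups of items of $X_a$, each of utility between $\rho V_a$ and $5\rho V_a/4$. We get at least $\lfloor4/(5\rho)\rfloor\ge1/(2\rho)$ groups. Agent $a$ \emph{claims} one of them, chosen uniformly at random. Whenever a claimed item is held in $Y$ by a heavy agent $a'$, we say that $a'$ is \emph{displaced}, and it claims all of $X_{a'}$. Repeat until no new agent is displaced.

Each heavy agent holds one item in $Y$, and each item has at most one owner in $X$. Hence there is at most one chain of claims that can displace a given agent, and it starts with a specific item of a specific agent in $\mathcal D$. So every agent is displaced with probability at most $2\rho$.

Define a fractional allocation as follows.
\begin{itemize}
\item An agent of $\mathcal D$ is light, and gets half of each item in its group.
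\item A light agent of $Y$ stays light, and gets half of each of its items in $Y$.
\item A displaced agent that is light in $X$ becomes light, and gets half of each of its items in $X$.
\item A displaced agent that is heavy in $X$ stays heavy, and gets half of its item in $X$ and half of its item in $Y$.
\item Every other agent stays heavy and keeps its item in $Y$, which is unclaimed.
\end{itemize}
A claimed item is used to an extent of at most $1/2$ by its owner in $X$, and at most $1/2$ by its owner in $Y$. So the allocation is feasible, and it uses no placeholder. Let $X'$ be the result of Lemma~\ref{lem:round}.

An agent of $\mathcal D$ receives at least the utility of its placeholder. Since $X$ and $Y$ are tidy, every other light agent receives at least a quarter of the utility of the bundle that it was given half of. Conditioned on $Y$, we get
\[
\E H(X')\le H(Y)-d+\rho H(X),\qquad\E L(X')\le d+4^qL(Y)+2\rho\,4^qL(X).
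\]
The three claimed bounds follow.
\end{proof}

We use the lemma twice. The first use strengthens the reducer.

\begin{lemma}\label{lem:amplify}
For every constant $\beta>0$ there is a $(\beta,O(1))$-reducer that makes $O(1)$ calls to the reducer of Theorem~\ref{thm:reducer}.
\end{lemma}

\begin{proof}
Start with a cheapest matching, in which all agents are heavy. Repeatedly apply Lemma~\ref{lem:iterate} with $\rho=1/50$ and the reducer of Theorem~\ref{thm:reducer}, and make each result tidy. Let $H_t$ and $L_t$ be the expected heavy and light costs after $t$ steps, so that $H_0=H$ and $L_0=0$. By~\eqref{eq:H} and~\eqref{eq:L}, there is a constant $K_1$ with
\[
H_{t+1}\le\tfrac{49}{50}H_t+K_1(L_t+Z),\qquad L_{t+1}\le K_1(L_t+Z).
\]
Choose a constant $t$ with $(49/50)^t\le\beta$. Then $L_t=O(Z)$ and $H_t\le\beta H+O(Z)$.
\end{proof}

The second use is the main loop. Set $\rho=16^{-q}/8$, $\kappa=(4/\rho)^q$ and $\beta=1/(4^{q+1}\kappa)$. Start with a cheapest matching of the original instance, and repeat the following $\lceil q\log n\rceil$ times:
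\begin{enumerate}
\item Label all agents light, and make the allocation tidy.
\item Apply Lemma~\ref{lem:iterate} with this $\rho$ and the $(\beta,O(1))$-reducer of Lemma~\ref{lem:amplify}.
\end{enumerate}

\subsection{Approximation Factor and Running Time}

Suppose that an iteration of the main loop starts with cost $c$. Its first step raises the cost to at most $4^qc$. By~\eqref{eq:total}, the iteration ends with expected cost at most
\[
(\beta\kappa+2\rho\,4^q)\,4^qc+O(Z)=c/2+O(Z).
\]
The initial cost is at most $n^q\opt$. So the final expected cost is $O(Z)=O(\alpha^q\opt)$, which corresponds to an $O(\alpha)$-approximation to the welfare.

A run makes $O(\log n)$ calls to the reducer of Theorem~\ref{thm:reducer}, on instances with $O(m)$ auxiliary items. Each call solves an LP of size $N^{O(h)}$ and creates $N^{O(h)}$ types, all with rates at most $1$. Since $h=O(\log\log n)$, we have $2^hD_h=2^{O(h^3)}=n^{O(1)}$. By~\eqref{eq:copies}, the expected number of copies in the whole run is $N^{O(h)}$. The remaining work is polynomial in this number.

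We abort a run that creates ten times more copies than this bound. By Markov's inequality, a run with the correct guess $B$ finishes with cost $O(Z)$ with probability at least $4/5$. We perform $O(\log N)$ runs for each guess and return the best allocation found. As $h=O(\log(2\log n/\log\alpha))$, this proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\small
\bibitem{AVY} S. Aggarwal, R. Vaish and J. Yadav. Easier, but not easy: Nash welfare under lexicographic valuations. arXiv:2608.24537, 2026.
\bibitem{BMR} \'E. Bamas, S. Morell and L. Rohwedder. The submodular Santa Claus problem. \emph{SODA}, 2025.
\bibitem{BR} \'E. Bamas and L. Rohwedder. Better trees for Santa Claus. \emph{STOC}, 2023.
\bibitem{BS} N. Bansal and M. Sviridenko. The Santa Claus problem. \emph{STOC}, 2006.
\bibitem{BBKS} S. Barman, U. Bhaskar, A. Krishna and R. G. Sundaram. Tight approximation algorithms for $p$-mean welfare under subadditive valuations. \emph{ESA}, 2020.
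\bibitem{BKV} S. Barman, S. K. Krishnamurthy and R. Vaish. Finding fair and efficient allocations. \emph{EC}, 2018.
\bibitem{BSu} S. Barman and R. G. Sundaram. Uniform welfare guarantees under identical subadditive valuations. \emph{IJCAI}, 2020.
\bibitem{BD} I. Bez\'akov\'a and V. Dani. Allocating indivisible goods. \emph{SIGecom Exchanges} 5(3), 2005.
\bibitem{CCPV} G. Calinescu, C. Chekuri, M. P\'al and J. Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. \emph{IPCO}, 2007.
\bibitem{CCK} D. Chakrabarty, J. Chuzhoy and S. Khanna. On allocating goods to maximize fairness. \emph{FOCS}, 2009.
\bibitem{CGM} B. R. Chaudhury, J. Garg and R. Mehta. Fair and efficient allocations under subadditive valuations. \emph{AAAI}, 2021.
\bibitem{CFHLZ} Y. Chen, Y. Feng, W. Hu, S. Li and R. Zhang. Santa Claus and weighted Nash social welfare with subadditive valuations. arXiv:2611.05229, 2026.
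\bibitem{CK} J. Chuzhoy and S. Khanna. Algorithms for single-source vertex connectivity. \emph{FOCS}, 2008.
\bibitem{CG} R. Cole and V. Gkatzelis. Approximating the Nash social welfare with indivisible items. \emph{STOC}, 2015.
\bibitem{FL} Y. Feng and S. Li. A note on approximating weighted Nash social welfare with additive valuations. \emph{ICALP}, 2024.
\bibitem{GHMV} J. Garg, E. Husi\'c, A. Murhekar and L. V\'egh. Tractable fragments of the maximum Nash welfare problem. \emph{WINE}, 2022.
\bibitem{Sha} L. S. Shapley. Complements and substitutes in the optimal assignment problem. \emph{Naval Research Logistics Quarterly} 9, 1962.
\bibitem{ST} D. B. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming} 62, 1993.
\bibitem{Von} J. Vondr\'ak. Optimal approximation for the submodular welfare problem in the value oracle model. \emph{STOC}, 2008.
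\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:reroute}}\label{app:reroute}

Create $T$ \emph{pools}, each with a stock of $2\mu(Q)$ units of every route $Q$. A route is \emph{exhausted} in a pool when its stock there is zero. When a packet arrives, assign each of its pieces to the first pool in which the route of the piece is not exhausted at that moment. Discard the piece if there is no such pool.

We then reroute the pieces of this packet, separately in each pool. Any part of a piece with route $Q$ has two choices. It may keep all of $Q$. Alternatively, it may follow $Q$ up to some item $j$, and then follow another route $Q'\ni j$ from $j$ to the exit of $Q'$. This uses up the same amount of the stock of $Q'$. The \emph{own items} of the part are all items of $Q$ in the first case, and the items strictly before $j$ in the second.

Among all choices that respect the stocks, take one that minimizes the sum of amount times number of own items. This is a bounded linear program, and it is feasible because every piece may keep its route. Finally, shortcut the resulting walks to simple paths. This keeps their first items and exits and increases no usage function.

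Part (iii) holds because each new route is made of part of an old route and part of a route drawn from the stock, and the total stock is $2T\mu$.

For part (ii), suppose that $j$ is an own item of a positive amount of some packet in some pool. After this packet has been processed, every route through $j$ is exhausted in that pool. Otherwise a little of this amount could switch at $j$, which would improve the objective. Hence no later piece whose route contains $j$ is assigned to this pool. So in each pool, $j$ is an own item for at most one packet, which contributes load at most $\kappa$. All remaining load on $j$ comes from the stock, and is at most $2T\load_j(\mu)$.

For part (i), let $M_t$ be the total amount that finds its route exhausted in pools $1,\ldots,t-1$ on arrival. Then $\E M_1=\sum_Q\mu(Q)$, and $M_{T+1}$ is the discarded amount. At most $M_t$ units are ever drawn from pool $t$. So at all times, the routes exhausted in pool $t$ have total $\mu$-value at most $M_t/2$. Arrivals are independent of the past. Therefore the expected amount that arrives on routes already exhausted in pool $t$ is
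\[
\E\int_0^1\mu(\text{routes exhausted in pool $t$ just before time $s$})\,ds\le\tfrac12\,\E M_t .
\]
This amount includes $M_{t+1}$. Hence $\E M_{T+1}\le2^{-T}\E M_1$. \qed

\section{The Integrality Gap of the Configuration LP}\label{app:gap}

The configuration LP chooses a distribution over bundles for each agent, uses each item with total probability at most $1$, and minimizes the expected cost. The following version of the example of~\cite{BS} shows why we need the conditional constraints~\eqref{eq:cap}.

There are $k$ disjoint sets $I_1,\ldots,I_k$ of $k$ items each, and further items $e_1,\ldots,e_k$. Let $M$ be a large number. For each $i$ there are $k-1$ agents with utility $M$ for every item of $I_i$. There is also an agent $a_i$ with utility $1$ for every item of $I_i$ and utility $M$ for $e_i$. A last agent $t$ has utility $M$ for every $e_i$. All other utilities are zero, and all $m=k^2+1$ agents have weight $1/m$.

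In a fractional solution, $t$ takes a uniformly random item $e_i$. Agent $a_i$ takes all of $I_i$ with probability $1/k$, and $e_i$ otherwise. Each remaining agent takes a uniformly random item of its set. For large $M$, the cost is at most $2k^{-q}/m$.

In an integral allocation of finite cost, $t$ takes some $e_i$, and the $k-1$ agents of $I_i$ take at least one item each. This leaves $a_i$ with utility at most $1$, so the cost is at least $1/m$. The gap in welfare is therefore at least $2^{-1/q}k=\Omega(\sqrt m)$ for every fixed $p<0$.

\end{document}
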